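\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,cite,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\sh}{Shift}

\title{Tur\'{a}n, weights and domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Split $[n]=\{1,\ldots,n\}$ into two parts whose sizes differ by at most one, and let $T(n)$ be the graph joining the vertices that lie in the same part. This graph is extremal in the classical theorem of Mantel and Tur\'an~\cite{Mantel,Turan}.

\begin{theorem}[Mantel, Tur\'an]\label{thm:mantel}
A graph on $[n]$ with no independent set of size $3$ has at least $|E(T(n))|$ edges.
\end{theorem}

Kalai and Nevo~\cite{KN} extended this theorem in two directions, and we give short self-contained proofs of both extensions. The first one asks less of the graph. We write $G[S]$ for the subgraph of $G$ induced by $S$.

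\begin{theorem}[Tur\'an with involution, \cite{KN}]\label{thm:inv}
Suppose that a graph $G$ and an involution $\tau$, both on $[n]$, satisfy
\begin{equation}\label{e:inv}
|E(G[S])|+|E(G[\tau(S)])|\ge 2\qquad\text{for all $S\subseteq[n]$ with $|S|=3$.}
\end{equation}
Then $G$ has at least $|E(T(n))|$ edges.
\end{theorem}

The proof in~\cite{KN} works with the orbits of $\tau$. It makes two reductions, studies three auxiliary graphs on the orbits, and then goes through these steps again to allow fixed points. We avoid the orbits by adding $G$ to its image under $\tau$. The sum is a multigraph with at least two edges on every triple. This property survives the deletion of \emph{any} set of vertices, $\tau$-invariant or not, so the textbook induction for Mantel's theorem applies directly.

The second extension is algebraic, and concerns the graph
\[B(n)=\{ab:\ 1\le a<b\le n-a\},\]
which has as many edges as $T(n)$. Let $X=(x_{ij})$ be an $n\times n$ matrix of independent variables. For graphs $F,G$ on $[n]$, let
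\[M_{F,G}(X)=\bigl(x_{au}x_{bv}-x_{av}x_{bu}\bigr)_{ab\in E(F),\ uv\in E(G)}\qquad(a<b,\ u<v).\]
This is a submatrix of the second compound matrix of $X$. One says that $G$ \emph{dominates} $F$ if the rows of $M_{F,G}(X)$ are linearly independent over $\mathbb{Q}(x_{ij})$. In that case $|E(G)|\ge|E(F)|$.

\begin{theorem}[Tur\'an with domination, \cite{KN}]\label{thm:dom}
A graph on $[n]$ with no independent set of size $3$ dominates $B(n)$.
\end{theorem}

In~\cite{KN} this is deduced from a comparison of exterior and combinatorial shifting, which rests on work of Murai and Hibi~\cite{Murai,MH} on generic initial ideals. Our proof uses no shifting of either kind. We substitute for $X$ one explicit $0/1$ matrix, read off from a greedy coloring of the graph. After row operations the rows are nonzero and have disjoint supports. We know of no earlier proofs of Theorems~\ref{thm:inv} and~\ref{thm:dom} other than those in~\cite{KN}.

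\subsection{A common generalization}
Kalai and Nevo asked whether the hypothesis of the first theorem gives the conclusion of the second~\cite[Problem~1.4]{KN}. The multigraph point of view shows that it does.

\begin{theorem}[Tur\'an with involution and domination]\label{thm:both}
If a graph $G$ and an involution $\tau$ on $[n]$ satisfy \eqref{e:inv}, then $G$ dominates $B(n)$.
\end{theorem}

Outline: Section~\ref{s:background} fixes notation. Theorem~\ref{thm:dom} is proved in Section~\ref{s:dom} and Theorem~\ref{thm:inv} in Section~\ref{s:inv}. These two proofs are independent of each other and of Section~\ref{s:both}, where we prove Theorem~\ref{thm:both}.

\section{Domination and shifts}\label{s:background}

\subsection{Domination}
Let $e_1,\ldots,e_n$ be the standard basis of $\mathbb{Q}^n$. For $f,g\in\mathbb{Q}^n$, the vector $f\wedge g$ has one coordinate for each pair $u<v$, equal to $f(u)g(v)-f(v)g(u)$. If a rational $n\times n$ matrix $A$ has rows $f_1,\ldots,f_n$, then row $ab$ of $M_{F,G}(A)$ is the restriction of $f_a\wedge f_b$ to the coordinates in $E(G)$.

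A minor of $M_{F,G}(X)$ is a nonzero polynomial exactly when it is nonzero at some rational point. Hence
\begin{equation}\label{e:special}
\text{$G$ dominates $F$}\iff \operatorname{rank}M_{F,G}(A)=|E(F)|\text{ for some rational $A$.}
\end{equation}
Relabeling the vertices of $G$ does not affect domination, since we may permute the columns of $A$ accordingly.

\subsection{Combinatorial shifts}
The following operation of Erd\H{o}s, Ko and Rado~\cite{EKR} is used only in Section~\ref{s:both}.

\begin{definition}
For $i<j$, the graph $\sh_{ij}G$ is obtained from $G$ by moving each edge $jk$ to $ik$, provided that $k\ne i$ and $ik\notin E(G)$. A graph that is fixed by all these shifts is \emph{shifted}.
\end{definition}

If a shifted graph has an edge $cd$ with $c<d$, then it has every edge $ab$ with $a<b$, $a\le c$ and $b\le d$. A shift that changes $G$ decreases $\sum_{uv\in E(G)}(u+v)$, so every sequence of such shifts is finite.

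\section{Tur\'an with domination}\label{s:dom}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Call the graph $G$. Partition $[n]$ into nonempty sets $I_1,\ldots,I_m$ by repeatedly removing a maximal independent set from what is left of $G$. Put $V_a=I_{a+1}\cup\cdots\cup I_m$. By maximality, each $v\in V_a$ has a neighbor in $I_a$.

We choose the rows $f_1,\ldots,f_n$ of $A$ as follows. For $a\le m$ let $f_a=\sum_{u\in I_a}e_u$. Continue the list with the vectors $e_v$ for all but one vertex $v$ of $I_m$, then for all but one vertex of $I_{m-1}$, and so on down to $I_1$. For each $a\le m$, the vectors $f_{a+1},\ldots,f_{a+|V_a|}$ are exactly those that come from $I_{a+1},\ldots,I_m$, so they form a basis of $\operatorname{span}\{e_v:v\in V_a\}$. Therefore the two lists
\[(f_a\wedge f_b:\ a\le m,\ a<b\le a+|V_a|)\quad\text{and}\quad(f_a\wedge e_v:\ a\le m,\ v\in V_a)\]
have the same length and the same span.

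Restrict all these vectors to $E(G)$. The support of $f_a\wedge e_v$ becomes the set of edges joining $v$ to $I_a$. These sets are nonempty and pairwise disjoint. So the second list is linearly independent, and hence so is the first.

Finally, every $I_j$ has at most two elements, so $m\ge n/2$ and $a+|V_a|\ge n-a$. Thus the first list contains all the rows of $M_{B(n),G}(A)$, and \eqref{e:special} applies.
\end{proof}

Removing independent sets one after another is a classical way to prove Tur\'an's theorem, and nonadjacent pairs are removed in this way in \cite[Lemma~3.4]{KN}. What replaces shifting here is the choice of $A$.

\begin{remark}
The exterior shifting of $G$ with respect to a term order is the row basis of $M_{K_n,G}(X)$ chosen greedily in that order. It therefore contains $B(n)$ whenever $B(n)$ is an initial segment. This gives the shifting form of the theorem, \cite[Theorem~3.1]{KN}.
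\end{remark}

\begin{remark}
The hypothesis was used only in the last paragraph of the proof. If $G$ has no independent set of size $r+1$, then $m\ge n/r$ and $|V_a|\ge n-ra$, so $G$ dominates $\{ab:1\le a<b\le n-(r-1)a\}$. This graph has $\sum_{a\ge1}\max(n-ra,0)$ edges, which is the number of pairs in $[n]$ whose elements are congruent modulo $r$. Thus the same proof gives a domination version of Tur\'an's theorem for every $r$.
\end{remark}

\section{Tur\'an with weights}\label{s:inv}

Write $t(n)=|E(T(n))|$. Then $2t(n)=\binom n2-\lfloor\frac n2\rfloor$, and $t(n)=t(n-2)+n-2$ for $n\ge2$.

\begin{lemma}\label{lem:weights}
Give the pairs of an $n$-set nonnegative integer weights $w(uv)$, so that the three pairs in any triple have total weight at least $2$. Then the sum of all the weights is at least $2t(n)$.
\end{lemma}

\begin{proof}
We use induction on $n$. If no pair has weight $0$, which includes the case $n\le1$, the sum is at least $\binom n2\ge2t(n)$. Otherwise let $w(uv)=0$. Then $w(ux)+w(vx)\ge2$ for each of the other $n-2$ vertices $x$. Applying induction to these vertices, we see that the sum is at least $2(n-2)+2t(n-2)=2t(n)$.
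\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $\mathbf 1_G$ be the indicator function of $E(G)$, and give each pair $p$ the weight
\begin{equation}\label{e:w}
w(p)=\mathbf 1_G(p)+\mathbf 1_G(\tau(p)).
\end{equation}
Condition \eqref{e:inv} is the hypothesis of Lemma~\ref{lem:weights}. As $\tau$ permutes the pairs, the weights add up to $2|E(G)|$. Hence $|E(G)|\ge t(n)$.
\end{proof}

The lemma itself is not new. Passing to $2-w$ makes it a small case of the Tur\'an problem for integer-weighted graphs, studied by Bondy and Tuza~\cite{BT}, Kuchenbrod~\cite{Ku}, and F\"uredi and K\"undgen~\cite{FK}. An equivalent inequality, proved by the same induction, appears as \cite[Claim~4.2]{KN}, where it is applied to one of the auxiliary graphs on the orbits. The simplification comes from applying it to the weights \eqref{e:w}, which makes the rest of that proof unnecessary.

\begin{remark}\label{rem:perm}
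We did not use that $\tau$ is an involution, so Theorem~\ref{thm:inv} holds for every permutation $\tau$. More generally, if two graphs on $[n]$ together have at least two edges on every triple, then together they have at least $2t(n)$ edges, counted with multiplicity.
\end{remark}

\section{Tur\'an with involution and domination}\label{s:both}

We will shift $G$ until it contains $B(n)$, changing the involution along the way. The first lemma explains why this is enough. Its proof is the known description of a shift as a limit of elementary changes of basis, see Woodroofe~\cite[Section~4]{Woodroofe}; compare also \cite{MH} and \cite[Lemma~3.2]{KN}.

\begin{lemma}\label{lem:shift}
If $\sh_{ij}G$ dominates $F$, then so does $G$.
\end{lemma}

\begin{proof}
Let $G'=\sh_{ij}G$, and in this proof restrict all wedge products to $E(F)$. Reading \eqref{e:special} by columns, we get $y_1,\ldots,y_n\in\mathbb{Q}^n$ such that the vectors $y_u\wedge y_v$, $uv\in E(G')$, span $\mathbb{Q}^{E(F)}$. For every edge that was moved from $jk$ to $ik$, replace $y_i\wedge y_k$ in this list by $(y_i+sy_j)\wedge y_k$. Some maximal minor of the new list is a polynomial in $s$ that does not vanish at $0$. So we can fix a rational $s\neq0$ for which the new list still spans.

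Put $z_j=y_i+sy_j$, and $z_u=y_u$ for $u\ne j$. It suffices to check that the new list lies in the span of the vectors $z_u\wedge z_v$, $uv\in E(G)$. A moved edge contributes $z_j\wedge z_k$, and an unmoved edge $uv$ that avoids $j$ contributes $z_u\wedge z_v$. An unmoved edge $jk$ contributes $(z_j\wedge z_k-z_i\wedge z_k)/s$, and here either $ik\in E(G)$, or $k=i$ and the second term vanishes.
\end{proof}

Call $(G,\tau)$ \emph{admissible} if $\tau$ is an involution and \eqref{e:inv} holds. We use the weights \eqref{e:w}, which now satisfy $w(\tau(p))=w(p)$.

\begin{definition}
(i) A pair $uv$ is \emph{bad} if $w(uv)=0$ and $v\ne\tau(u)$.

(ii) A \emph{block} is a set $Q\subseteq[n]$ such that $\tau(Q)=Q$, $|Q|\le4$, and $\sum_{q\in Q}w(qx)\ge|Q|$ for every $x\notin Q$.

(iii) To \emph{sort} a block $Q=\{q_1<\cdots<q_k\}$, apply shifts $\sh_{ij}$ with $i,j\in Q$ until none of them changes the graph, and redefine the involution on $Q$ by $q_i\mapsto q_{k+1-i}$.
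\end{definition}

\begin{lemma}\label{lem:sort}
Let $(G^*,\tau^*)$ result from an admissible $(G,\tau)$ by sorting a block $Q$. Then $(G^*,\tau^*)$ is admissible, and its bad pairs are the bad pairs of $(G,\tau)$ that are disjoint from $Q$.
\end{lemma}

\begin{proof}
For $x\notin Q$, let $d(x)$ be the number of neighbors of $x$ in $Q$. The block inequality says that $d(x)+d(\tau(x))\ge k$. Sorting preserves the numbers $d(x)$, the number of edges inside $Q$, and the weights of the pairs disjoint from $Q$.

In $G^*$, the neighbors in $Q$ of a vertex $x\notin Q$ are $q_1,\ldots,q_{d(x)}$. If $q_ix$ had new weight $0$, we would have $d(x)\le i-1$ and $d(\tau(x))\le k-i$, a contradiction. So every pair with exactly one end in $Q$ has positive new weight.

By Theorem~\ref{thm:inv}, $G[Q]$ has at least one edge if $k=3$, and at least two if $k=4$. As $G^*[Q]$ is shifted, it contains $q_1q_2$ if $k=3$, and both $q_1q_2$ and $q_1q_3$ if $k=4$. These edges and their $\tau^*$-images are all the pairs in $Q$ whose ends are not interchanged by $\tau^*$; for $k\le2$ there are no such pairs. Thus no bad pair of $(G^*,\tau^*)$ meets $Q$.

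It follows that every triple meeting $Q$ contains two pairs of positive new weight. Indeed, either it contains two pairs with exactly one end in $Q$, or it lies in $Q$ and contains at most one interchanged pair. The other triples keep their weights.
\end{proof}

\begin{lemma}\label{lem:block}
If an admissible $(G,\tau)$ has a bad pair, then some block contains a bad pair.
\end{lemma}

\begin{proof}
Recall that $w(uv)=0$ forces $w(ux)+w(vx)\ge2$ for all $x\ne u,v$. Hence a $\tau$-invariant set is a block if it is a pair of weight $0$, or a disjoint union of two such pairs. So if some bad pair $p$ is equal to $\tau(p)$ or disjoint from it, we can take $p\cup\tau(p)$.

Otherwise every bad pair has exactly one end fixed by $\tau$. Let $zv$ be a bad pair with $\tau(z)=z$, and put $v'=\tau(v)$ and $Q=\{z,v,v'\}$. If $w(v'x)\ge1$ for all $x\notin Q$, then $Q$ is a block. If instead $w(v'y)=0$ for some $y\notin Q$, then $v'y$ is bad, so $y$ is fixed. Now $Q\cup\{y\}$ is $\tau$-invariant and is the disjoint union of $zv$ and $v'y$, so it is a block.
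\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
A graph that contains $B(n)$ dominates it, as we see by taking the identity matrix in \eqref{e:special}. By Lemma~\ref{lem:shift}, it suffices to reach such a graph by sorting blocks and relabeling vertices.

\textbf{First}, use Lemmas~\ref{lem:sort} and~\ref{lem:block} repeatedly to eliminate all bad pairs. From now on every $\tau$-invariant set of size at most $4$ is a block, since the pairs with exactly one end in it have positive weight. Further sorting creates no bad pairs.

\textbf{Second}, as long as $\tau$ has two fixed points, sort the block they form; the new involution interchanges them. When at most one fixed point is left, relabel the vertices so that $\tau(i)=n+1-i$ for all $i$.

\textbf{Third}, as long as some $\sh_{ij}$ changes the graph, sort the block $\{i,j,\tau(i),\tau(j)\}$. This leaves $\tau$ unchanged, because $\tau$ already reverses the order of the block. Each round includes a shift that changes the graph, so the process stops, at a shifted graph with no bad pairs.

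Let $ab\in B(n)$ with $a<b$. Then $b\ne\tau(a)$, so $w(ab)\ge1$, that is, $ab$ or $\tau(b)\tau(a)$ is an edge. Since $a<\tau(b)$, $b<\tau(a)$ and the graph is shifted, $ab$ is an edge in both cases.
\end{proof}

\subsection{A problem on permutations}
In contrast with Remark~\ref{rem:perm}, the last proof does use that $\tau$ is an involution. We leave the following question open.

\begin{problem}
Does Theorem~\ref{thm:both} remain true when $\tau$ is an arbitrary permutation of $[n]$?
\end{problem}

\end{document}
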